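\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\AT}{\mathbf{A}}
\newcommand{\BT}{\mathbf{B}}
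\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Formal types for families of flat $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic zero. Bremer and Sage showed that formal flat $G$-bundles containing a regular stratum are classified by orbits of formal types under a relative affine Weyl group. We classify formal flat $G$-bundles in families, over an arbitrary base ring and with no regularity or nonresonance condition, assuming only that the irregularity of the adjoint bundle is locally constant. Locally on the base, such a family is obtained by adding a polar part to a regular singular family for a twisted Levi subgroup, and this description computes the moduli stack. The polar part is defined over the seminormalization of the base. It need not be defined over the base itself, even for regular strata over a reduced curve. We also show that the level sets of the adjoint irregularity in any family over an affine base are affine.
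\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of meromorphic connections are built from normal forms at the poles, so one needs to know how these normal forms vary with the connection. Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$. In \cite{BS}, Bremer and Sage consider flat $G$-bundles over $k((z))$ which contain a \emph{regular stratum}, that is, which have a regular semisimple leading term for some Moy-Prasad filtration. The leading term has a depth $r$ and is centralized by a maximal torus $S$ of the loop group. Their main result \cite[Theorem 5.13]{BS} is a bijection between the isomorphism classes of these bundles and the set $\AT(S,r)/\hat W_S$, where $\AT(S,r)$ is a space of \emph{formal types} and $\hat W_S$ is the relative affine Weyl group. This theorem excludes degenerate leading terms, and it concerns only the $k$-points of the moduli problem.

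Over a field, arbitrary flat $G$-bundles are classified by the reduction theory of Babbitt and Varadarajan \cite{BV1}, for which Fernandez Herrero has given an algebraic treatment \cite{FH}. The centralizers of general leading terms are twisted Levi subgroups; see Yang \cite{Yan}. Less is known about families. For $\GL_n$, reduction theorems with parameters are due to Babbitt and Varadarajan \cite{BV2}, Sch\"afke \cite{Sch}, and Andr\'e \cite[\S3]{And}. Andr\'e works over a normal noetherian base and uses the Newton polygons of a module and of its endomorphism module. Kedlaya has a criterion which uses only the irregularities of these two modules, but it applies to integrable connections \cite{Ked}. Raskin studies the stack of all formal flat $G$-bundles in \cite{Ras}. Taking the underlying bundle to be trivial, he computes it for $\mathbb{G}_m$ and for unipotent groups, and he shows that it need not be locally of finite type.

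Here we treat flat $G$-bundles over $R((z))$ for any commutative $k$-algebra $R$. We call such a bundle \emph{equisingular} if a single integer, the irregularity of its adjoint bundle, is locally constant on $\Spec R$. Our main result (Theorem~\ref{main} and Corollary~\ref{stack}) is an equivalence of stacks
\[
\Loc_G^{\eq}\;\cong\;\coprod_{(L,w)}\big[\big(\BT^{\sn}(L,w)\times\Loc^{\rs}_{L,w}\big)/W_{L,w}\big].
\]
The left side classifies equisingular bundles. On the right, $L$ is a Levi subgroup, $w$ is an element of $N_G(L)/L$ with centralizer $W_{L,w}$, and $\Loc^{\rs}_{L,w}$ classifies regular singular bundles for the corresponding twisted form of $L$. The remaining factor sends $R$ to the set of points, over the \emph{seminormalization} $R^{\sn}$, of an explicit space $\BT(L,w)$ of polar parts. We also find normal forms for the regular singular factor. As a consequence, equisingular bundles over any strictly Henselian ring are classified by formal types (Corollary~\ref{types}). When $L$ is a torus, the corresponding component is the quotient of a space of formal types by an extension of $\hat W_S$ (Corollary~\ref{toral}). The sets $\AT(S,r)/\hat W_S$ with $r>0$ are the sets of $k$-points of certain pieces of these components.

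The seminormalization cannot be avoided. Example~\ref{cusp} is a connection on the trivial $\SL_2$-bundle, parameterized by a cuspidal curve, for which the classifying map to $\AT(S,1)/\hat W_S$ is not algebraic.

After collecting background in Section~\ref{prelim}, we study families of differential modules in Section~\ref{modules}. An index computation shows that, when the irregularity is constant, horizontal sections which are formal in the parameter have bounded poles. We also prove a slope decomposition and a normal form for regular singular families, with no finiteness or reducedness hypothesis. In Section~\ref{equi}, we show that constancy of the adjoint irregularity forces constancy of every adjoint slope, and we construct a reduction to a twisted Levi subgroup. The classification is in Section~\ref{moduli}. We end by proving that the adjoint irregularity of an arbitrary family partitions $\Spec R$ into affine locally closed subschemes (Theorem~\ref{affine}). The classification applies over each of them. We do not describe how these pieces are glued together.

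\section{Preliminaries}\label{prelim}

Fix a maximal torus $T\subset G$, with normalizer $N$, Weyl group $W$, and root system $\Phi$. Gothic letters denote Lie algebras. We write $\tau=z\frac{d}{dz}$, choose compatible roots $z^{1/m}$, and let $\s$ be a topological generator of the absolute Galois group of $k((z))$. Put $e=|W|$, $u=z^{1/e}$, and $y=u^{-1}$.

Throughout, $R$ is a commutative $k$-algebra. A \emph{point} of $R$ is a homomorphism $s$ from $R$ to an algebraically closed field $\kappa$, and a subscript $s$ denotes base change along $R((z))\to\kappa((z))$. The word ``locally'' always refers to $\Spec R$. Idempotents of $R((z))$ are killed by $\tau$, so they lie in $R$. Thus locally constant data on either $\Spec R$ or $\Spec R((z))$ become constant after splitting $R$ into finitely many factors.

\subsection{Differential modules and flat bundles}

A \emph{differential module} over $R((z))$ is a finitely generated projective module $M$ with an additive operator $\n$ satisfying $\n(fv)=\tau(f)v+f\n v$. We often write $M=\pi R((z))^d$ for an idempotent matrix $\pi$. The \emph{coefficients} of a vector or a linear map are the coefficients of its matrix entries. A \emph{lattice} is a finitely generated $R[[z]]$-submodule $\Lambda$ which spans $M$. The submodules $z^i\Lambda$ define a complete separated topology, independent of $\Lambda$.

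Suppose that $M$ has rank $n$ over $K((z))$, where $K$ is a field of characteristic $0$. The Turrittin-Levelt theorem attaches to $M$ its \emph{exponential factors} $\phi_1,\dots,\phi_n\in z^{-1/n!}\bar K[z^{-1/n!}]$, normalized so that $\tau+\phi$ has exponential factor $\phi$. Their pole orders are the \emph{slopes}, and the sum of the slopes is the \emph{irregularity} $\Irr M$. If a positive integer $r$ bounds the slopes, we let $\chi_r(M)$ be the monic polynomial whose roots are the coefficients of $z^{-r}$ in the $\phi_i$. We will use the following classical facts.

\begin{prop}\label{facts} Let $M$ have rank $n$ over $K((z))$.
\begin{enumerate}
\item\label{f1} $M$ has a unique decomposition by slopes, and $\n$ is bijective on the summands of positive slope. There is a cyclic vector, and the valuations of the coefficients of its monic equation determine the slopes.
\item\label{f2} Suppose that an integer $r\ge0$ bounds the slopes, and put $D=z^r\n$. For every lattice $\Lambda$, the lattice $\sum_{i<n}D^i\Lambda$ is $D$-stable. If $r>0$ and $\Lambda$ is $D$-stable, then $D$ has characteristic polynomial $\chi_r(M)$ on $\Lambda/z\Lambda$.
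\item\label{f3} If $\Lambda\subset\Lambda'$ are lattices with $\n\Lambda\subset\Lambda'$, then $\n:M/\Lambda\to M/\Lambda'$ has finite-dimensional kernel and cokernel, and its index is $\dim\Lambda'/\Lambda-\Irr M$.
\item\label{f4} Given $n$ and $c$, there is an integer $l$, independent of $K$, such that the slopes of $\tau+A$ for $A\in z^{-c}\gl_n(K[[z]])$ depend only on $A$ modulo $z^l$.
\end{enumerate}
\end{prop}

See \cite[\S2]{And} and \cite{GL} for \eqref{f1} and \eqref{f2}, and \cite{BV1,LS} for \eqref{f4}. For \eqref{f3}, Deligne \cite[II.6.21]{Del} constructs a pair with $\dim\Lambda'/\Lambda=\Irr M$ for which the map is bijective, and the index minus $\dim\Lambda'/\Lambda$ does not depend on the pair.

Let $H$ be a linear algebraic group over $k$, possibly disconnected. A \emph{flat $H$-bundle} over $R((z))$ is a right $H$-torsor $\sH$ with an invariant lift $\n$ of $\tau$. Equivalently, it is an exact tensor functor $V\mapsto V_\sH$ from $\Rep(H)$ to differential modules. We do not assume that the torsor is trivial, even locally. A differential module is \emph{regular singular} if it has irregularity $0$ at every point of $R$, and $\sH$ is regular singular if every $V_\sH$ is.

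Gauge transformations act by $g\cdot A=\Ad(g)A-\tau(g)g^{-1}$. Suppose that $\g\in H(R)$ and $A\in\fh\otimes R((z^{1/m}))$ satisfy $\g^m=1$ and $\Ad(\g)\s(A)=A$. The trivial bundle with connection $\tau+A$ then descends along $f\mapsto\g\s(f)$ to a flat $H$-bundle over $R((z))$, which we denote by $[\g,A]$. An isomorphism $[\g,A]\to[\g',A']$ is an element $g$ over a common ramified cover with $g\cdot A=A'$ and $g\g\s(g)^{-1}=\g'$.

By \cite{BV1,FH}, a flat $G$-bundle $\sG$ over $\kappa((z))$ takes the form
\begin{equation}\label{BV}
\tau+\theta+X,\qquad \theta\in\ft\otimes z^{-1/m}\kappa[z^{-1/m}],\quad X\in\fg\otimes\kappa,\quad[\theta,X]=0,
\end{equation}
over some $\kappa((z^{1/m}))$, and the $W$-orbit of $\theta$ is uniquely determined. Following \cite{BY}, we call this orbit the \emph{irregular class}. The exponential factors of $V_\sG$ are the values of the weights of $V$ on $\theta$. The centralizer of $\theta$ is a Levi subgroup containing $T$, whose Weyl group is the stabilizer of $\theta$ in $W$. If $\fg_\sG$ is regular singular, then the irregular class is a single central element, which we call the \emph{irregular type}.

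\subsection{Approximation}

Let $R=\varinjlim R_i$ be a filtered colimit. The ring $\varinjlim R_i[[z]]$ is Henselian along $z$ and has completion $R[[z]]$. The first two facts below are therefore special cases of \cite[\S2.1]{BC} and \cite[Proposition 5.4.21]{GR}. The third is Gabber's formula \cite[\S3.1]{BC}.
\begin{itemize}
\item[(A1)] Every $H$-torsor over $R((z))$ descends to some $R_i((z))$.
\item[(A2)] If $Y$ is smooth and affine over some $R_j((z))$, then $\varinjlim Y(R_i((z)))$ has $z$-adically dense image in $Y(R((z)))$.
\item[(A3)] $\operatorname{Pic}R((z))\cong\operatorname{Pic}R[z^{-1}]\oplus H^1_{\text{\'et}}(R,\Z)$, naturally in $R$.
\end{itemize}

\begin{lem}\label{approx}
Let $\sH$ be a flat $H$-bundle over $R((z))$, and let $V\in\Rep(H)$. Descend the underlying torsor to $R_1((z))$, with $R_1\subset R$ finitely generated. After enlarging $R_1$, one can make the descended torsor into a flat bundle $(\sH_1,\n_1)$, with $\n-\n_1$ as small as desired, so that:
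\begin{enumerate}
\item $V_\sH$ and $V_{\sH_1}$ have the same slopes at every point of $R$;
\item the multiset of slopes of $V_{\sH_1}$ is a constructible function on $\Spec R_1$, and each of its values is attained at a point of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
The descended torsor has a connection because its base is affine. The difference from $\n$ is a finite $R((z))$-linear combination of elements of the descended adjoint bundle. Truncating the scalars and enlarging $R_1$ gives $\n_1$. For a lattice $\Omega\subset V_\sH$, inclusions $\n\Omega\subset z^{-c}\Omega$ and $(\n-\n_1)\Omega\subset z^l\Omega$ persist in all fibers. So Proposition~\ref{facts}\eqref{f4} gives (1).

For constructibility, it suffices by noetherian induction to show that the slopes of a module $M$ over $R'((z))$, with $R'$ a domain, are generically constant. Cyclic vectors of the generic fiber form a nonempty open set stable under nonzero constants, so there is one, say $v$, in $M$. Let $n$ be the rank. Inverting the leading coefficient of a nonzero maximal minor makes $v,\dots,\n^{n-1}v$ a basis. Inverting the leading coefficients of the nonzero coordinates of $\n^nv$ then makes the slopes constant. Finally, a constructible subset of $\Spec R_1$ with empty preimage in $\Spec R$ has empty preimage in the spectrum of some larger finitely generated subalgebra.
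\end{proof}

\subsection{Exponential bundles}

A ring is \emph{seminormal} if, whenever $b^3=c^2$, there is a unique $a$ with $a^2=b$ and $a^3=c$. We recall some facts from \cite{Swa}. A seminormal ring $R$ is reduced and satisfies $\operatorname{Pic}R[y]=\operatorname{Pic}R$. Every ring has a universal map $R\to R^\sn$ to a seminormal ring, and this map is a homeomorphism on spectra and a bijection on points. The ring $R^\sn$ is a filtered union of rings obtained from $R_\red$ by finitely many extensions $A\subset A[a]$ with $a^2,a^3\in A$. We also use that an \'etale algebra over a seminormal $k$-algebra is seminormal \cite[Appendix B]{Ryd}.

The second part of the next lemma is a version with connections of the relation between subintegral extensions and invertible modules found by Roberts and Singh \cite{RS}.

\begin{lem}\label{exp}\mbox{}
\begin{enumerate}
\item\label{e1} For a differential module of rank one over $R((u))$, there is a unique $\phi\in yR^\sn[y]$ whose value at each point is the exponential factor.
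\item\label{e2} Let $\phi\in yR^\sn[y]$. Up to unique isomorphism, there is a unique line bundle $E^\phi$ over $R[y]$, with a connection along $d/dy$ and a trivialization at $y=0$, whose base change to $R^\sn$ is the trivial bundle with connection $\tau+\phi$.
\end{enumerate}
\end{lem}

Here $\tau=-\frac1e\,y\frac{d}{dy}$, so $\tau+\phi$ has no singularity at $y=0$.

\begin{proof}
For \eqref{e1}, we may assume that $R$ is seminormal. By (A3), the module is free \'etale locally. The polar parts of the resulting connection matrices agree at all points, hence on the (reduced) overlaps, and so they descend.

For \eqref{e2}, note that line bundles with the stated structure have no nontrivial automorphisms. Let $\sP(R)$ be the group of their isomorphism classes. The functor $\sP$ commutes with filtered colimits, and $\sP(R^\sn)=yR^\sn[y]$. We must show that $\sP(R)\to\sP(R^\sn)$ is bijective.

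Let $I^2=0$. Line bundles, connections, and trivializations all lift from $R/I$ to $R$. An element of the kernel of $\sP(R)\to\sP(R/I)$ has the form $d/dy+f$ with $f\in I[y]$, and it is trivialized by the section $1-\int_0^yf$. Thus $\sP(R)=\sP(R/I)$, and consequently $\sP(R)=\sP(R_\red)$. Next, let $B=A[a]$ with $a^2,a^3\in A$. Then $J=a^2B$ is an ideal of both rings, and Milnor patching gives
\[
\sP(A)=\sP(B)\times_{\sP(B/J)}\sP(A/J).
\]
Since $(A/J)_\red=(B/J)_\red$, we obtain $\sP(A)=\sP(B)$.
\end{proof}

If $Z$ is a torus and $\theta\in\fz\otimes yR^\sn[y]$, then $\chi\mapsto E^{d\chi(\theta)}$ defines a flat $Z$-bundle $E^\theta$, which we restrict to $R((u))$. By uniqueness, its formation is canonically compatible with base change, with sums, with automorphisms of $Z$, and with $\s$.

\section{Families of differential modules}\label{modules}

\subsection{One-parameter families}

Let $\fv=\kappa[[t]]$, with fraction field $K$, generic point $\eta$, and closed point $o$. Every specialization in the spectrum of a finitely generated $k$-algebra is realized by a homomorphism to such a ring. The ring $\fv((z))$ is a principal ideal domain, and it embeds in its $t$-adic completion $\kappa((z))[[t]]$.

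The inequality in the next lemma is known; see \cite[\S1.1 and Theorem A.1]{And}. What we need is the case of equality.

\begin{lem}\label{dvr}
Let $M$ be a differential module over $\fv((z))$, with $t$-adic completion $\hat M$.
\begin{enumerate}
\item\label{d1} $\Irr M_o\le\Irr M_\eta$. If equality holds, every horizontal element of $\hat M$ lies in $M$.
\item\label{d2} If an integer $r>0$ bounds the slopes of both fibers, then $\chi_r(M_\eta)$ has coefficients in $\fv$ and reduces to $\chi_r(M_o)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the lattice spanned by a basis, and choose $c\ge0$ with $\n\Omega\subset z^{-c}\Omega$. Consider the complex of free $\fv$-modules
\[
C=\big(M/\Omega\xrightarrow{\ \n\ }M/z^{-c}\Omega\big)
\]
in degrees $0$ and $1$. Then $C\otimes K$ and $C\otimes\kappa$ are the analogous complexes for $M_\eta$ and $M_o$. For a $\fv$-module $P$, put
\[
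\delta(P)=\dim_K(P\otimes K)-\dim_\kappa P/tP+\dim_\kappa\ker(t|_P)
\]
when these dimensions are finite. This function is additive, vanishes on finitely generated modules, and equals $1$ on both $K$ and $K/\fv$. By Proposition~\ref{facts}\eqref{f3} and the universal coefficient theorem, $H^0(C)$ is free of finite rank and
\[
\Irr M_\eta-\Irr M_o=\delta(H^1(C)).
\]
Choose a finitely generated $P\subset H^1(C)$ which surjects onto $H^1(C)/tH^1(C)$. The quotient $H^1(C)/P$ is divisible, so it is isomorphic to $K^a\oplus(K/\fv)^b$. Hence $\delta(H^1(C))=a+b\ge0$.

If equality holds, then $C$ has finitely generated cohomology. It is therefore homotopy equivalent to a finite complex of finitely generated free modules, and the map to its $t$-adic completion $\hat C=(\hat M/\Omega\to\hat M/z^{-c}\Omega)$ is a quasi-isomorphism. Thus $\hat C/C$ is acyclic, which says that $\n$ is bijective on $\hat M/M$. This proves \eqref{d1}.

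For \eqref{d2}, intersect a $z^r\n$-stable lattice $\Lambda_\eta\subset M\otimes K((z))$ with $M$. The result $\Lambda$ lies between $z^b\Omega$ and $z^{-b}\Omega$ for some $b$, so it is a stable lattice. The $\fv$-module $\Lambda/z\Lambda$ embeds in $\Lambda_\eta/z\Lambda_\eta$, so it is free. Hence $\Lambda$ is free over $\fv[[z]]$, and we may apply Proposition~\ref{facts}\eqref{f2} to its two fibers.
\end{proof}

\begin{cor}\label{semicont}
For a differential module over $R((z))$, the irregularity is lower semicontinuous on $\Spec R$. It has finitely many level sets, and these are locally closed and quasi-compact.
\end{cor}

\begin{proof}
By Lemma~\ref{approx}, we may take $R$ finitely generated. The function is then constructible and does not increase under specialization.
\end{proof}

\subsection{Slope decompositions}

We first construct stable lattices over a reduced base. They need not be projective.

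\begin{lem}\label{lattice}
Let $R$ be reduced, and let $M$ have rank $n$ over $R((z))$. Suppose that an integer $r\ge0$ bounds the slopes of all fibers, and put $D=z^r\n$. Then $M$ has a $D$-stable lattice $\Lambda$. If $r>0$ and the multiplicity of the slope $r$ is constant, one can arrange that $D^nQ(D)\Lambda\subset z\Lambda$ for some $Q\in R[\zeta]$ with $Q(0)=1$.
\end{lem}

\begin{proof}
By (A1), we can write $M=\pi R((z))^d$ with $\pi$ defined over a finitely generated subalgebra. Choose $c\ge0$ so that the columns of $\pi$ and their images under $D$ lie in $z^{-c}R[[z]]^d$. The lattice $\Omega=\pi R[[z]]^d$ satisfies $D\Omega\subset z^{-c}\Omega$.

Suppose first that $R$ is finitely generated. At each point $s$, the lattice $\Lambda(s)=\sum_{i<n}D^i\pi_s\kappa[[z]]^d$ is $D$-stable and lies in $z^{-nc}\kappa[[z]]^d$. Put
\[
\Lambda=\{v\in M\mid v_s\in\Lambda(s)\text{ for all }s\}.
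\]
Since $R$ is reduced, $\Omega\subset\Lambda\subset z^{-nc}\Omega$. As $R[[z]]$ is noetherian, $\Lambda$ is a $D$-stable lattice. An element lies in $z\Lambda$ if and only if it lies in every $z\Lambda(s)$. For the second assertion, it therefore suffices to find $Q$ such that $\chi_r(M_s)$ divides $\zeta^nQ_s$ for all $s$.

Let $\tilde R$ be the normalization of $R/\mathfrak p$ for a minimal prime $\mathfrak p$. Apply Lemma~\ref{dvr}\eqref{d2} to the discrete valuation rings between $\tilde R$ and its fraction field. It shows that the generic $\chi_r$ has coefficients in $\tilde R$ and specializes to $\chi_r(M_s)$ at every point of $\tilde R$. By hypothesis, it has the form $\zeta^aP(\zeta)$ with $P(0)$ nowhere zero. Thus $\zeta$ is a unit in the finite $R$-algebra $\tilde R[\zeta]/(P)$. An integral equation for $\zeta^{-1}$ over $R$ gives $Q_{\mathfrak p}\in R[\zeta]$ with constant term $1$ which is divisible by $P$ over $\tilde R$. Take $Q=\prod_{\mathfrak p}Q_{\mathfrak p}$.

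In general, apply Lemma~\ref{approx} with $(\n-\n_1)\Omega\subset z^{nc+1}\Omega$. The module over $R_1((z))$ satisfies our hypotheses with the same $c$. Let $\Lambda_1$ and $Q$ be as above for this module, and put $\Lambda=R[[z]]\Lambda_1$. Then $\Omega\subset\Lambda\subset z^{-nc}\Omega$, so $(\n-\n_1)\Lambda\subset z\Lambda$. Hence $\Lambda$ is $D$-stable, and $D$ agrees with $z^r\n_1$ on $\Lambda/z\Lambda$. This module is spanned over $R$ by the image of $\Lambda_1$, so it is killed by $D^nQ(D)$.
\end{proof}

\begin{thm}\label{split}
Let $M$ be a differential module over $R((z))$ whose slopes are locally constant.
\begin{enumerate}
\item\label{s1} If all slopes are positive, then $\n$ is bijective on $M$.
\item\label{s2} There is a unique decomposition $M=M^0\oplus M^+$ of differential modules in which $M^0$ is regular singular and all slopes of $M^+$ are positive.
\end{enumerate}
\end{thm}

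\begin{proof}
Uniqueness in \eqref{s2} follows from \eqref{s1}, applied to modules of homomorphisms. By Galois descent, we may then pass to a ramified cover and assume that the slopes are constant integers.

Let $\sD$ be the ring of series $\sum_{j\gg-\infty}z^jp_j(\tau)$ with $p_j\in R[\tau]$. It acts on $R((z))$. If a series maps $z^iR[[z]]$ into $z^{i+l}R[[z]]$ for every $i\in\Z$, then $p_j=0$ for $j<l$, because a polynomial over a $\Q$-algebra which vanishes on $\Z$ is zero. The ring $\sD(M)=\pi\Mat_d(\sD)\pi$ acts on $M$ and contains $\n$. We will prove \eqref{s1} by showing that $\n$ is a unit in $\sD(M)$.

First, assume that $R$ is reduced. We adapt the classical splitting lemma (see \cite[\S2.2]{And}). Suppose that the largest slope $r$ is positive, and take $D$, $\Lambda$, and $Q$ from Lemma~\ref{lattice}. Since $Dz^i=z^i(D+iz^r)$, the $R[D]$-modules $z^i\Lambda/z^{i+1}\Lambda$ are all isomorphic. The polynomials $\zeta$ and $Q$ are comaximal, so each $z^{-j}\Lambda/z^j\Lambda$ is the direct sum of a part where $D$ is nilpotent and a part where $Q(D)$ is nilpotent. In the limit, we get a decomposition
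\[
M=M'\oplus M'',\qquad M'=\{v\mid D^jv\to0\},\quad M''=\{v\mid Q(D)^jv\to0\},
\]
which induces a decomposition of each $z^i\Lambda$. For $f\in R((z))$ and $P\in R[\zeta]$, we have
\[
P(D)(fv)=\sum_i\tfrac1{i!}\,(z^r\tau)^i(f)\,P^{(i)}(D)v.
\]
Here $(z^r\tau)^i(f)\to0$, the ring $R[D]$ preserves each $z^l\Lambda$, and $Q^{j-i}$ divides $(Q^j)^{(i)}$ for $i\le j$. Taking $P=Q^j$ shows that $M''$ is an $R((z))$-submodule, and the same holds for $M'$. By Proposition~\ref{facts}\eqref{f2}, all slopes of $M''$ equal $r$ and those of $M'$ are smaller. Moreover, $Q(D)$ maps $z^i\Lambda\cap M''$ into $z^{i+1}\Lambda$ for all $i$. Hence $\sum_jQ(D)^j$ converges in $\sD(M'')$ to an inverse of $1-Q(D)$. As $\zeta$ divides $1-Q$, the operator $D$ is a unit in $\sD(M'')$, and so is $\n$. Induction on $r$ proves the theorem for reduced $R$.

Now let $R$ be arbitrary. A matrix over $\sD$ with nilpotent coefficients is topologically nilpotent: its terms of degree $\le0$ in $z$ involve finitely many coefficients, and these generate a nilpotent ideal. If the slopes are positive, lift the inverse of $\n$ over $R_\red$ to $\Psi\in\sD(M)$. Then $1-\Psi\n$ and $1-\n\Psi$ are topologically nilpotent, so $\n$ is a unit. This proves \eqref{s1}.

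For \eqref{s2}, lift the projection onto the regular singular summand over $R_\red$ to $p\in\End(M)$. Replacing $p$ by $\frac12+(p-\frac12)(1+4(p^2-p))^{-1/2}$ makes it idempotent. In the resulting decomposition $M=M_1\oplus M_2$, write
\[
\n=\begin{pmatrix}\n_1&B\\ C&\n_2\end{pmatrix},
\]
where $B$ and $C$ are linear maps with nilpotent coefficients. The graph of $Y:M_1\to M_2$ is $\n$-stable if and only if $\partial Y=YBY-C$, where $\partial Y=\n_2Y-Y\n_1$. By what we have just proved, $\partial$ is a unit in $\sD(\Hom(M_1,M_2))$. Put
\[
Y_1=-\partial^{-1}C,\qquad Y_j=\partial^{-1}\sum_{0<i<j}Y_iBY_{j-i}\quad(j>1).
\]
Choose $b\ge0$ so that $\partial^{-1}$ and multiplication by $B$ each lower the $z$-adic order of a matrix by at most $b$. By truncation, $C=C'+C''$, where $C''$ has order greater than $3b$ and $C'\in I\Hom(M_1,M_2)$ for a nilpotent ideal $I\subset R$. Each term of $Y_j$ is $R$-multilinear in $j$ copies of $C$, and it involves $\partial^{-1}$ and $B$ a total of $3j-2$ times. The number of factors $C'$ in a nonzero term is bounded, so $Y_j\to0$. Thus $Y=\sum Y_j$ is a solution with nilpotent coefficients. In the same way, we obtain a stable graph over $M_2$. The two graphs are complementary, since the natural map from their direct sum to $M$ differs from the identity of $M_1\oplus M_2$ by a matrix with nilpotent coefficients.
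\end{proof}

\subsection{Regular singular families}

Our definition of regular singularity refers only to fibers, and we now show that it produces logarithmic models. Connections over a complete local base which are assumed to have such a model are studied in \cite{HST}.

\begin{lem}\label{constant}
If $R$ is strictly Henselian, then a regular singular module over $R((z))$ has a basis in which $\n=\tau+A$ with $A\in\gl_n(R)$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field, and suppose first that $R$ is reduced. Take a $\n$-stable lattice $\Lambda$ from Lemma~\ref{lattice}. By the Cayley-Hamilton theorem, $P(\n)\Lambda\subset z\Lambda$ for a monic $P\in R[\zeta]$. Then $P(\n-j)$ kills $z^j\Lambda/z^{j+1}\Lambda$. Since $R$ is Henselian, an $R[\zeta]$-module killed by a monic polynomial is functorially the direct sum of its localizations at the points $\lambda\in\kappa$ of the closed fiber of $\Spec R[\zeta]$.

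Let $\Xi\subset\kappa$ be a set of representatives for the classes modulo $\Z$ of the roots of $P$ in $\kappa$. Project each $z^{-j}\Lambda/z^j\Lambda$ onto the summands with $\lambda\in\Xi+i$, and pass to the limit. This gives orthogonal continuous $R$-linear idempotents $q_i=z^iq_0z^{-i}$ of $M$ which commute with $\n$. The map $q_0$ is zero on $z^j\Lambda/z^{j+1}\Lambda$ for large $|j|$. Hence $q_0(z^a\Lambda)=0$ and $U=q_0M\subset z^{-a}\Lambda$ for some $a$. It follows that every $v\in M$ is uniquely a Laurent series $\sum q_iv$ with coefficients in $U$. The identity of $U$ factors through $z^{-b}R[[z]]^d/z^bR[[z]]^d$ for large $b$, so $U$ is finite free. A basis of $U$ is as required. The eigenvalues of $A$ over $\kappa$ lie in $\Xi$, so $j+\ad A$ is invertible for every integer $j\ne0$.

In general, lift this basis and this matrix from $R_\red$. We obtain a basis in which $\n=\tau+A+B$, where $B=\sum B_jz^j$ has nilpotent coefficients. Let $I$ be the nilpotent ideal generated by the entries of the $B_j$ with $j\le0$. As the operators $j+\ad A$ remain invertible, the usual recursion gives a gauge transformation in $1+z\gl_n(R[[z]])$ which takes $A+\sum_{j>0}B_jz^j$ to $A$. After applying it, all coefficients of $B$ lie in $I$. If they lie in $I^l$, solve $(\tau+\ad A)Y=B-B_0$ and apply $1+Y$. This replaces $A$ by $A+B_0$ and $B$ by a matrix with coefficients in $I^{l+1}$. After finitely many steps, $B=0$.
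\end{proof}

For $R$ strictly Henselian with residue field $\kappa$, fix a decomposition $\kappa=\Q\oplus\kappa'$ of $\Q$-vector spaces. Call $X\in\fh\otimes R$ \emph{normalized} if its eigenvalues over $\kappa$ lie in $\kappa'$ in every representation of $H$.

\begin{thm}\label{rs}
Let $H$ be a linear algebraic group over $k$.
\begin{enumerate}
\item\label{r1} Let $R$ be strictly Henselian. Every regular singular flat $H$-bundle is isomorphic to $[\g,X]$, where $\g\in H(R)$ has finite order and $X\in\fh\otimes R$ is normalized and fixed by $\g$. The isomorphisms between two such bundles are the elements of $H(R)$ which conjugate one pair to the other.
\item\label{r2} For any $R$, a regular singular flat $H$-bundle is \'etale locally isomorphic to $[\g,A]$ with $\g\in H(k)$, $\g^m=1$, and $A\in\fh\otimes R[[z^{1/m}]]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be strictly Henselian, and put $R_\infty=\bigcup_mR((z^{1/m}))$. Given a regular singular module $M$, split the matrix of Lemma~\ref{constant} into blocks according to its eigenvalues over $\kappa$, and rescale the basis vectors by rational powers of $z$. This gives a basis of $M\otimes R_\infty$ in which $\n=\tau+X$ with $X$ constant and normalized. For two normalized matrices, the operator $Y\mapsto qY+X'Y-YX$ is invertible for every nonzero $q\in\Q$. Horizontal maps are therefore constant in these bases. This proves the assertion about isomorphisms. It also shows that the $R$-span $\omega(M)$ of the basis is functorial and compatible with tensor products.

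For a regular singular $\sH$, the tensor functor $V\mapsto\omega(V_\sH)$ is exact, since it becomes exact over $R_\infty$ and $R$ is a direct summand of $R_\infty$. It defines an $H$-torsor over $R$, which is trivial. After trivializing, the commuting actions of $\s$ and $\n$ give the required pair $(\g,X)$. This proves \eqref{r1}.

For \eqref{r2}, apply \eqref{r1} over a strict Henselization $R^{\mathrm{sh}}=\varinjlim R_i$, where the $R_i$ are \'etale over $R$. Since $H^1(\Z/m,\fh)=0$ for any action, the scheme $\{\g^m=1\}$ is a disjoint union of open conjugacy classes. So we may take $\g\in H(k)$. We now have an isomorphism $\iota$ from the torsor underlying $[\g,0]$ to $\sH$ over $R^{\mathrm{sh}}((z))$. By (A2), there is such an isomorphism $\iota'$ over some $R_i((z))$ with $\iota^{-1}\iota'\in H(R^{\mathrm{sh}}[[z^{1/m}]])$. The connection matrix with respect to $\iota'$ has finitely many polar coefficients. They vanish in $R^{\mathrm{sh}}$, hence in some $R_j$.
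\end{proof}

\section{Equisingular flat $G$-bundles}\label{equi}

\begin{defn}
A flat $G$-bundle $\sG$ over $R((z))$ is \emph{equisingular} if its \emph{adjoint irregularity} $s\mapsto\Irr\fg_{\sG,s}$ is locally constant.
\end{defn}

For a general module, the irregularity does not control the slopes. For example, $\tau^2-tz^{-1}\tau-z^{-1}$ has slopes $1,0$ when $t\ne0$ and $\frac12,\frac12$ when $t=0$. We will show that this cannot happen for an adjoint bundle.

All Levi subgroups below contain $T$. For such a subgroup $L$, let $\Phi_L$ be its root system, $Z_L$ its connected center, and $\fl^\perp$ the sum of the root spaces outside $\fl$. Put $N_L=N_G(L)$ and $W_L=N_L/L$. The group $W_L$ is a subquotient of $W$, so its order divides $e$.

\begin{prop}\label{slopes}
If $\sG$ is equisingular, then the slopes of $\fg_\sG$ are locally constant, and the summand $\fg_\sG^0$ of Theorem~\ref{split} is a Lie subalgebra.
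\end{prop}

\begin{proof}
Suppose first that $R=\fv$. After passing to a ramified cover, we may assume that $\sG_o$ has the form \eqref{BV} with $m=1$. Let $L$ be the centralizer of $\theta$. By smoothness, the trivialization of $\sG_o$ lifts to $\kappa((z))[[t]]$. The operator $\tau+\ad(\theta+X)$ is bijective on $\fl^\perp\otimes\kappa((z))$. Successive gauge transformations $\exp(t^jY_j)$, with $Y_j$ in this space, therefore move the connection matrix into $\fl\otimes\kappa((z))[[t]]$.

Choose $\mu\in\fz_L$ with centralizer $L$. It is now a horizontal element of the completion of $\fg_\sG$, so it lies in $\fg_\sG$ by Lemma~\ref{dvr}\eqref{d1}. The orbit $G\cdot\mu\cong G/L$ is closed, and $\fv((z))$ embeds in its completion. Hence $\mu$ is a section of $\sG\times^G(G\cdot\mu)$, and it defines a flat $L$-reduction $\sL$ over $\fv((z))$.

Decompose $\fg=\bigoplus\fg_\chi$ into weight spaces for $Z_L$. The irregularity of each $(\fg_\chi)_\sL$ is at least as large at $\eta$ as at $o$. The sums agree, so equality holds for every $\chi$. Taking $\chi=0$, we see that $\fl_\sL$ is regular singular. The irregular classes of both fibers of $\sL$ are then central in $\fl$. Thus each fiber of $(\fg_\chi)_\sL$ has only one slope, and this slope is the same at $\eta$ and $o$.

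In general, take $R_1$ as in Lemma~\ref{approx}. On each level set of the adjoint irregularity in $\Spec R_1$, the multiset of slopes is constructible and invariant under specialization, hence locally constant. Pulling back to $\Spec R$ proves the first assertion. The bracket induces a horizontal element of $\Hom(\fg_\sG^0\otimes\fg_\sG^0,\fg_\sG^+)$, which is zero by Theorem~\ref{split}\eqref{s1}.
\end{proof}

\begin{defn}
Let $w\in W_L$. A \emph{flat $(L,w)$-bundle} is a flat $N_L$-bundle $\sN$ over $R((z))$ together with an $L$-reduction $\sL$ over $R((u))$ such that $\s(\sL)=\sL w$. It \emph{has irregular type} $\theta\in\fz_L\otimes yR^\sn[y]$ if $\fl_\sL$ is regular singular and $\sL_s$ has irregular type $\theta_s$ for all $s$.
\end{defn}

The reduction $\sL$ is automatically flat, since $W_L$ is finite. The irregular types of $\s(\sL)$ and $\sL v$ are $\s(\theta)$ and $v^{-1}\theta$, so $w\s(\theta)=\theta$. The bundle $\sN$ is regular singular exactly when $(\sN,\sL)$ has irregular type $0$.

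\begin{lem}\label{levi}
Let $\sG$ be a flat $G$-bundle, and let $p$ be a horizontal idempotent endomorphism of $\fg_\sG$ whose image is a subalgebra. Suppose that $p_s$ is the projection onto the slope $0$ summand for all $s$ in a dense subset of $\Spec R$. After splitting $R$ into finitely many factors, there is a flat $N_L$-reduction $\sN$ with $\fl_\sN=\operatorname{im}p$. \'Etale locally, $\sN$ underlies a flat $(L,w)$-bundle which has an irregular type.
\end{lem}

\begin{proof}
Let $p_L\in\End(\fg)$ be the projection onto $\fl$ along $\fl^\perp$. Its $G$-orbit is closed, because its stabilizer contains $T$. Let $O$ be the union of these finitely many orbits. By \eqref{BV}, $p_s$ is a section of $\sG_s\times^GO$ for $s$ in the dense subset. Since $R_\red((z))$ embeds in the product of the corresponding fields $\kappa((z))$, the map $p$ is a section of $\sG\times^GO$ over $R_\red((z))$.

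We remove the reducedness condition using Richardson's rigidity argument \cite{Ric}. The tangent space at $\fl$ to the scheme of subalgebras of $\fg$ is $Z^1(\fl,\fg/\fl)$, and the tangent space to the orbit is $B^1(\fl,\fg/\fl)$. These agree, since a central element of $\fl$ acts invertibly on $\fg/\fl$. The orbits $G/N_L$ are therefore open subschemes. The kernel of $R((z))\to R_\red((z))$ consists of topologically nilpotent elements, so it lies in every maximal ideal. It follows that $\operatorname{im}p$ is a section of the bundle associated to the union of these open orbits. After splitting $R$, it is a section of a single $\sG/N_L$. The resulting reduction $\sN$ is flat, because $\operatorname{im}p$ is $\n$-stable and $\fl$ is its own normalizer in $\fg$. By Corollary~\ref{semicont}, $\fl_\sN$ is regular singular.

The $W_L$-bundle $\sN/L$ is regular singular, since its fibers become trivial on a ramified cover. By Theorem~\ref{rs}\eqref{r2}, it is \'etale locally isomorphic to some $[w,0]$. As $w^e=1$, this gives $\sL$. Finally, apply Lemma~\ref{exp}\eqref{e1} to the line bundles attached to the characters of $L$. Since $\fz_L\cong\fl/[\fl,\fl]$, we obtain $\theta\in\fz_L\otimes yR^\sn[y]$ whose value at each $s$ is the irregular type of $\sL_s$.
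\end{proof}

The irregular type can be changed by twisting. Let $(\sN,\sL)$ be a flat $(L,w)$-bundle, and let $\theta\in\fz_L\otimes yR^\sn[y]$ satisfy $w\s(\theta)=\theta$. The torus $\mathcal Z=\sN\times^{N_L}Z_L$ acts on $\sN$ by bundle automorphisms. Over $R((u))$, the reduction $\sL$ identifies $\mathcal Z$ with $Z_L$ and its descent datum with $w\s$. The uniqueness in Lemma~\ref{exp}\eqref{e2} gives $E^\theta$ a canonical horizontal descent datum over $w\s$, so $E^\theta$ descends to a $\mathcal Z$-torsor $\mathcal E$ with connection. We define
\[
\sN^\theta=\mathcal E\times^{\mathcal Z}\sN,\qquad\sL^\theta=E^\theta\times^{Z_L}\sL.
\]
This is an autoequivalence of the groupoid of flat $(L,w)$-bundles, with inverse given by $-\theta$, and it adds $\theta$ to the irregular type. The torsor $\mathcal E$, and hence $\sN^\theta$, is canonically unchanged when $(\theta,\sL)$ is replaced by $(v\theta,\sL v^{-1})$ for $v\in W_L$.

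\section{Moduli of flat $G$-bundles}\label{moduli}

\subsection{Marked flat $G$-bundles}

\begin{defn}
For reduced $R$, let $\BT(L,w)(R)$ be the set of $\theta\in\fz_L\otimes yR[y]$ such that
\begin{enumerate}
\item $w\s(\theta)=\theta$; and
\item for each $\alpha\in\Phi\setminus\Phi_L$, the polynomial $\alpha(\theta_s)$ is nonzero for all $s$ and its degree is locally constant.
\end{enumerate}
For any $R$, put $\BT^\sn(L,w)(R)=\BT(L,w)(R^\sn)$. A \emph{marking} of type $(L,w)$ of a flat $G$-bundle $\sG$ is an element $\theta$ of this set such that $\theta_s$ lies in the irregular class of $\sG_s$ for all $s$.
\end{defn}

If one fixes the degrees of the $\alpha(\theta)$ and bounds the degree of $\theta$, one obtains either the empty set or the complement of finitely many hyperplanes in a vector space. These varieties are polar analogues of the root valuation strata of \cite{GKM}; see also \cite{DRT} for $w=1$. The centralizer of each $\theta_s$ is $L$. Hence $\theta_s$ has trivial stabilizer in $W_L$, and it determines $(L,w)$.

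\begin{thm}\label{main}
Let $R$ be any commutative $k$-algebra.
\begin{enumerate}
\item\label{m1} A flat $G$-bundle over $R((z))$ is equisingular if and only if it has a marking \'etale locally. Any two markings are Zariski locally conjugate under $W$.
\item\label{m2} Let $\theta\in\BT^\sn(L,w)(R)$. The functor
\[
(\sN,\sL)\longmapsto\sN^\theta\times^{N_L}G
\]
is an equivalence from the groupoid of regular singular flat $(L,w)$-bundles over $R((z))$ to the groupoid of flat $G$-bundles over $R((z))$ of which $\theta$ is a marking.
\end{enumerate}
\end{thm}

\begin{proof}
If $\theta$ is a marking, then
\begin{equation}\label{irr}
e\Irr\fg_{\sG,s}=\sum_{\alpha\in\Phi\setminus\Phi_L}\deg\alpha(\theta_s).
\end{equation}
So a bundle with markings on an \'etale cover is equisingular. Conversely, let $\sG$ be equisingular. By Proposition~\ref{slopes}, Lemma~\ref{levi} applies to the projection onto $\fg_\sG^0$. \'Etale locally, we obtain a reduction to a flat $(L,w)$-bundle with an irregular type $\theta$. The $\alpha(\theta_s)$ with $\alpha\notin\Phi_L$ are the exponential factors of $\fg^+_{\sG,s}$, so they are nonzero, and \eqref{irr} holds. Their degrees are lower semicontinuous and have locally constant sum. Each degree is therefore locally constant, and $\theta$ is a marking.

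Given two markings, the closed sets $\{s\mid\theta'_s=v\theta_s\}$ with $v\in W$ cover $\Spec R$. Any two of them are equal or disjoint, because the stabilizer of $\theta_s$ does not depend on $s$. They are therefore open. Since $R^\sn$ is reduced, $\theta'=v\theta$ on the set indexed by $v$. This proves \eqref{m1}.

Now let $\theta$ be a marking of $\sG$ of type $(L,w)$. We claim that $\sG$ has a unique flat $L$-reduction $\sL$ over $R((u))$ with irregular type $\theta_s$ at every point. For any such reduction, $\fl_\sL\oplus\fl^\perp_\sL$ is the decomposition of Theorem~\ref{split}. Two such reductions thus generate the same $N_L$-reduction, so they differ by a locally constant element of $W_L$. This element fixes $\theta_s$ and is trivial. This proves uniqueness, also after any base change. The proof of \eqref{m1} gives existence over an \'etale cover $R'$, after translating the reduction by an element of $N$. Reductions are sections of the affine scheme $\sG/L$, and $R((u))$ is the equalizer of the two maps from $R'((u))$ to $(R'\otimes_RR')((u))$. So the reduction descends by uniqueness. Its flatness can be checked over $R'((u))$, and the claim follows.

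Uniqueness also gives $\s(\sL)=\sL w$, so $\sL\times^LN_L$ descends to a reduction $\sN$ over $R((z))$. The functor $\sG\mapsto(\sN,\sL)$ is inverse to extension of structure group. Thus flat $G$-bundles marked by $\theta$ are equivalent to flat $(L,w)$-bundles of irregular type $\theta$. Twisting by $-\theta$ identifies the latter with regular singular ones.
\end{proof}

Let $\Loc_G^\eq$ and $\Loc^\rs_{L,w}$ be the \'etale stacks associated to the groupoids of equisingular flat $G$-bundles and of regular singular flat $(L,w)$-bundles. The centralizer $W_{L,w}$ of $w$ in $W_L$ acts by $v\cdot(\theta,\sN,\sL)=(v\theta,\sN,\sL v^{-1})$.

\begin{cor}\label{stack}
With $(L,w)$ running over representatives of the $W$-conjugacy classes,
\[
\Loc_G^{\eq}\cong\coprod_{(L,w)}\big[\big(\BT^{\sn}(L,w)\times\Loc^{\rs}_{L,w}\big)/W_{L,w}\big].
\]
\end{cor}

\begin{proof}
By Theorem~\ref{main}\eqref{m2}, the product classifies bundles with a marking of type $(L,w)$, and $W_{L,w}$ acts by changing the marking. By Theorem~\ref{main}\eqref{m1}, an equisingular bundle determines a locally constant conjugacy class of pairs. Where this is the class of $(L,w)$, the sheaf of markings of type $(L,w)$ is a $W_{L,w}$-torsor.
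\end{proof}

\subsection{Formal types}

For strictly Henselian $R$, an \emph{$(L,w)$-formal type} is a triple $(\theta,\g,X)$. Here $\theta\in\BT(L,w)(R^\sn)$, the element $\g\in N_L(R)$ is a lift of $w$ of finite order, and $X\in\fl\otimes R$ is normalized and fixed by $\g$.

\begin{cor}\label{types}
Let $R$ be strictly Henselian. Every equisingular flat $G$-bundle over $R((z))$ is isomorphic to $[\g,X]^\theta\times^{N_L}G$ for an $(L,w)$-formal type, with $(L,w)$ unique up to conjugacy. The isomorphisms between the bundles attached to two $(L,w)$-formal types are the elements of $N_L(R)$ which conjugate one triple to the other.
\end{cor}

\begin{proof}
Combine Theorem~\ref{main} with Theorem~\ref{rs}\eqref{r1} for $H=N_L$. After conjugating by $N_L(k)$, we may assume that $\sL$ is the trivial reduction of $[\g,X]$, and then $\g$ lifts $w$. An isomorphism of the $G$-bundles amounts to an element $v\in W_{L,w}$ with $v\theta=\theta'$ together with an isomorphism $[\g,X]\to[\g',X']$ whose image in $W_L$ is $v$.
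\end{proof}

For $R=k$, this is a form of the classification in \cite{BV1,FH}.

We next relate these results to the building. As in \cite[\S3.2]{BS}, an element $\g\in G(k)$ with $\g^m=1$ can be written as $g^{-1}\s(g)$, where
\begin{equation}\label{vand}
g=z^{-\tilde x}h,\qquad h\in G(k),\quad\tilde x\in\tfrac1mX_*(T).
\end{equation}
Indeed, it suffices to choose $h$ with $h\g h^{-1}\in T$. Let $x$ be the corresponding point of the standard apartment. The parahoric algebra $\hat\fg_x(R)\subset\fg\otimes R((z))$ is the product of the eigenspaces of $\tau+\ad\tilde x$ with nonnegative eigenvalue. The following corollary extends the reduction of structure in \cite[Theorem 5.1]{BS}.

\begin{cor}\label{normal}
Let $R$ be seminormal, and let $\sG$ be equisingular. \'Etale locally, $\sG$ has a trivialization in which
\[
\n=\tau+\tilde x+\Ad(g)\theta+A'.
\]
Here $\theta$ is a marking, $g$ has the form \eqref{vand}, and $A'\in\hat\fg_x(R)$ commutes with $\Ad(g)\theta$.
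\end{cor}

\begin{proof}
The bundle $E^\theta$ is now trivial. By Theorems~\ref{main} and \ref{rs}\eqref{r2}, $\sG$ is locally $[\g,\theta+A]$, with $\g\in N_L(k)$ and $A\in\fl\otimes R[[z^{1/m}]]$. Apply the gauge transformation $g$. It replaces $\g$ by $1$, and $\Ad(g)$ intertwines $\tau$ with $\tau+\ad\tilde x$.
\end{proof}

When $L=T$, the regular singular factor is explicit over every base. Choose a lift $\dot w\in N$ of $w$ with $\dot w^m=1$ and $e\mid m$, and write $\dot w=g^{-1}\s(g)$ as in \eqref{vand}. Then $S=gTg^{-1}$ is a maximal torus of type $w$ in the loop group. Define a group scheme over $k$ by
\[
\widetilde W_S=\{a\in z^{\frac1mX_*(T)}\rtimes N\mid\dot w\s(a)\dot w^{-1}=a\}.
\]
In the notation of \cite{BS}, conjugation by $g$ identifies its $k$-points with $N(S)/S_{0+}$. It is an extension of $\hat W_S=N(S)/S_0$ by $T^w$. It acts on $\BT^\sn(T,w)\times\ft^w$ through the gauge action on $\theta+X$, namely $z^\lambda a'\cdot(\theta,X)=(a'\theta,a'X-\lambda)$ for $a'\in N$.

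\begin{cor}\label{toral}
For every $w\in W$, the component of $\Loc_G^\eq$ indexed by $(T,w)$ is
\[
\big[\big(\BT^\sn(T,w)\times\ft^w\big)/\widetilde W_S\big].
\]
\end{cor}

\begin{proof}
Send $(\theta,X)$ to $[\dot w,X]^\theta\times^NG$. By Theorem~\ref{rs}\eqref{r2}, a regular singular flat $(T,w)$-bundle is locally $[\g,A]$, where $\g\in\dot wT(k)$ has finite order and $A$ has no pole. Since $T=(1-w)T\cdot(T^w)^0$, we can conjugate $\g$ under $T$ to $\dot wb$ with $b\in(T^w)^0$, necessarily of finite order. A gauge transformation $z^\mu$ with $\mu\in X_*(T)^w\otimes\Q$ removes $b$. The terms $A_qz^q$ with $q>0$ are then removed by the $w\s$-invariant element $\exp(\sum_{q>0}q^{-1}A_qz^q)$. So our functor is locally essentially surjective.

As in Corollary~\ref{types}, an isomorphism between the bundles attached to $(\theta,X)$ and $(\theta',X')$ is a $\dot w\s$-invariant element $a\in N(R((z^{1/m})))$ such that $a\cdot X=X'$ and the image of $a$ in $W$ takes $\theta$ to $\theta'$. Locally, $a=a''a'$ with $a'\in N(k)$, $a''\in T(R((z^{1/m})))$, and $\tau(a'')a''^{-1}\in\ft\otimes R$. If a unit $f=\sum f_qz^q$ satisfies $\tau f=cf$ with $c\in R$, then $(q-c)f_q=0$ for all $q$. Hence $f=f_qz^q$ wherever $f_q$ is invertible, and these open sets cover $\Spec R$. It follows that $a\in\widetilde W_S(R)$.
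\end{proof}

\begin{rmk}
Let $r>0$, and consider the pairs $(\theta,X)$ for which $\theta$ and every $\alpha(\theta)$ have pole order $r$. Projecting $g\cdot(\theta+X)$ to the Lie algebra of $S$ identifies these pairs equivariantly with $\AT(S,r)$. The isomorphism classes of $k$-points in this piece of the stack thus form the set $\AT(S,r)/\hat W_S$ of \cite[Theorem 5.13]{BS}. Corollary~\ref{toral} also allows the roots to have different pole orders and $w$ to be nonregular. Regular strata of depth $0$ belong to the component with $L=G$.
\end{rmk}

The following examples show that the seminormalization cannot be omitted, and that Corollary~\ref{types} does not spread out to an \'etale neighborhood in general.

\begin{exam}\label{cusp}
Let $G=\SL_2$ and $R=k[t^2,t^3,(1-t^2)^{-1}]$, so that $R^\sn=k[t,(1-t^2)^{-1}]$. With $a=t/z$, put
\[
\theta=\frac{1+t}{z}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
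g=\begin{pmatrix}1-a&a^2\\-a^2&1+a+a^2+a^3\end{pmatrix}\in\SL_2(k[t,z^{-1}]).
\]
Modulo $t^2$, we have $g\equiv\operatorname{diag}(1-a,1+a)$, and therefore $g\cdot\theta\equiv z^{-1}\operatorname{diag}(1,-1)$. Thus $\tau+g\cdot\theta$ is a connection on the trivial bundle over $R((z))$. Each fiber contains a regular stratum of depth $1$ for the split torus $S$ and has formal type $\theta_s$. The square of the leading eigenvalue is a $\hat W_S$-invariant regular function on $\AT(S,1)$. Its value on this family is $(1+t)^2$, which does not lie in $R$.
\end{exam}

\begin{exam}
This is a variant of an example in \cite[\S1]{Ras}. Let $G=\GL_2$, $R=k[t]$, and
\[
\n=\tau+\begin{pmatrix}t&\sum_{j>0}z^j\\0&0\end{pmatrix}.
\]
Suppose that this family had the form $[\g,X]$ with $X$ constant over a nonzero \'etale $R$-algebra. The eigenvalues of $X$ would be generically distinct, so all but finitely many fibers would split on a ramified cover. But the fibers at $t=-1,-2,\dots$ do not split on any such cover, since $z^j$ is not in the image of $\tau-j$.
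\end{exam}

\subsection{Arbitrary families}

By Corollary~\ref{semicont}, every flat $G$-bundle becomes equisingular on the members of a finite locally closed partition of $\Spec R$. Our last result is an analogue of Vasiu's theorem on the Newton strata of $F$-crystals \cite{Vas}. For turning points of vector bundles over a normal base, compare \cite[\S3]{And}.

\begin{thm}\label{affine}
For any flat $G$-bundle over $R((z))$, the level sets of the adjoint irregularity, with their reduced structure, are affine. In particular, if $R$ is a noetherian domain, then the locus where the adjoint irregularity drops below its generic value is empty or of pure codimension one.
\end{thm}

\begin{proof}
Let $U$ be the level set with value $b$, and let $U'$ be its seminormalization. The ring $R'=\mathcal O(U')$ is seminormal, and $U'$ has dense image in $\Spec R'$. On each affine open subset of $U'$, Proposition~\ref{slopes} gives the projection onto $\fg_\sG^0$. By uniqueness, the coefficients of these projections glue to elements of $R'$. The pole order is bounded because $U'$ is quasi-compact. We obtain an idempotent over $R'((z))$ to which Lemma~\ref{levi} applies.

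Let $\theta$ be the irregular type which the lemma provides on an \'etale cover of $R'$. This cover is seminormal, so it contains the coefficients of
\[
\Delta=\prod_{\alpha\in\Phi\setminus\Phi_L}\alpha(\theta).
\]
A different choice of $\sL$ changes $\theta$ by an element of $W_L$ and leaves $\Delta$ unchanged. Hence $\Delta$ descends to $R'[y]$. At every point of $U'$, it is nonzero of degree $eb$. Its coefficients above degree $eb$ therefore vanish, and the coefficient of $y^{eb}$ is a unit in $\mathcal O(U')=R'$. By \eqref{irr}, the adjoint irregularity equals $b$ on all of $\Spec R'$.

It follows that $\Spec R'\to\Spec R$ factors through $U$, and hence through $U'$. The map $U'\to\Spec R'$ is a section of this separated morphism, so it is a closed immersion and $U'$ is affine. Since $U'\to U$ is integral and surjective, $U$ is affine by Chevalley's theorem. The last assertion holds for the complement of any dense affine open subset of $\Spec R$.
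\end{proof}

\end{document}
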